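# Factorization of proper holomorphic mappings through cyclic covers of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Landucci and Spiro stated that a proper holomorphic mapping onto the unit ball of $\mathbb C^2$ factors through a Thullen domain, under two conditions on a component of its branch locus. We show by polynomial examples that this is false. We then give a short proof of a corrected theorem. The first condition alone yields a factorization through a cyclic cover of the ball, and the mapping factors through the Thullen domain along that component exactly when the image of the component lies in a complex line.

## 1. Introduction

Let $B^2$ be the unit ball of $\mathbb C^2$. The Thullen domain
$$\mathcal E_k=\{(z,w)\in\mathbb C^2 : |z|^{2k}+|w|^2<1\}$$
is mapped properly onto $B^2$ by $\varphi_k(z,w)=(z^k,w)$.

Throughout, $D\subset\mathbb C^2$ is a bounded simply connected pseudoconvex domain with smooth real analytic boundary, and $f:D\to B^2$ is a proper holomorphic mapping of generic degree $m$. It extends holomorphically across $\partial D$ (see 3.2). We write $Z_{df}$ for the zero set of the Jacobian of the extension. We fix an irreducible component $V$ of $Z_{df}$ that meets $D$, and we let $k\ge2$ be the local degree of $f$ at a generic point of $V$. Consider the conditions

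1. $f^{-1}(f(V\cap\partial D))=V\cap\partial D$;
2. $V\cap\partial D$ is connected, and $Z_{df}$ is nonsingular at each of its points.

The main theorem of Kim, Landucci and Spiro [9, Theorem 1] asserts that (1) and (2) imply
$$f=\alpha\circ\varphi_k\circ g, \tag{$*$}$$
where $\alpha\in\operatorname{Aut}B^2$ and $g:D\to\mathcal E_k$ is a proper holomorphic mapping of degree $m/k$ extending across $\partial D$. Their Theorem 2 deduces that $D$ is biholomorphic to $\mathcal E_k$ if (2) holds and $f$ has local degree $m$ at all points of $V\cap\partial D$.

**Neither assertion can be proved as stated, because both are false.** A factorization $(*)$ forces the critical values of $f$ to contain a piece of a complex line. The hypotheses, however, are unaffected when $\varphi_k$ is followed by a shear that bends this line.

**Theorem 1.** *Let $k,n\ge2$ and $a\in\mathbb C\setminus\{0\}$, and put*
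$$f(z,w)=(z^k+aw^n,\,w),\qquad D=\{(z,w):|z^k+aw^n|^2+|w|^2<1\}.$$
*Then $D$ is a bounded contractible pseudoconvex domain with smooth real analytic boundary, and $f:D\to B^2$ is proper of degree $k$. The curve $V=Z_{df}=\{z=0\}$ satisfies (1) and (2), and $f$ has local degree $k$ at all its points.*

*Nevertheless, $f$ is not of the form $\alpha\circ\varphi_j\circ g$ with $j\ge2$, $\alpha\in\operatorname{Aut}B^2$ and $g:D\to\mathcal E_j$ proper and holomorphic. The domain $D$ is not biholomorphic to any Thullen domain, and different pairs $(k,n)$ give inequivalent domains.*

Our main purpose is to prove, by a short argument, what does follow from the hypotheses. Put $W=f(V)$, let $h$ be a reduced equation of this curve, and let
$$X_k(W)=\{(x,t)\in B^2\times\mathbb C: t^k=h(x)\},\qquad \pi(x,t)=x,$$
be the $k$-fold cyclic cover of the ball branched along $W$. For $W=\{z=0\}$ this is $\varphi_k:\mathcal E_k\to B^2$.

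**Theorem 2.** *Assume (1). Then $k$ divides $m$, and $f=\pi\circ G$ for a proper surjective holomorphic mapping $G:D\to X_k(W)$ of generic degree $m/k$ that extends holomorphically across $\partial D$. Moreover, the following are equivalent:*

* *(a) the factorization $(*)$ holds, with $g(V\cap D)\subset\{z=0\}$;*
* *(b) $W$ is contained in a complex affine line;*
* *(c) for some $p\in V\cap\partial D$, the germ $(\partial D,p)$ is biholomorphically equivalent to the germ $(\partial\mathcal E_k,(0,1))$.*

Thus the conclusion of [9, Theorem 1] holds in full once (b) is added, and (2) may then be dropped. The characterization of the Thullen domains is corrected in the same way.

**Theorem 3.** *Assume that $f$ has local degree $m$ at every point of $V\cap\partial D$. Then $k=m$, the curve $W\cap B^2$ is nonsingular, and $D$ is biholomorphic to $X_k(W)$. It is biholomorphic to $\mathcal E_k$ if and only if $W$ is contained in a complex affine line.*

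The argument in [9] relies on the normal forms of Chern–Moser and Barletta–Bedford [3], and on results of Bedford and Bell about holomorphic correspondences. From [9] we keep the idea of using simple connectivity to select a branch of $\varphi_k^{-1}\circ\alpha^{-1}\circ f$. Here this amounts to taking a $k$-th root of one function, so neither normal forms nor correspondences are needed. The only deep result used to construct the factorization is the extension theorem, without which (1) could not be stated.

Cyclic covers are classical; see [4, Chapter I]. Our 4.1 Proposition is a familiar consequence of the Poincaré–Alexander theorem, and for Thullen domains its global part is contained in Landucci [10]. We know of no earlier counterexample to the theorems of [9]. All references to [9] are to its arXiv version, whose text we have not compared with that of the journal version.

## 2. Organization of the paper

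Section 3 fixes the terminology and states the standard results that we use. Section 4 proves a uniqueness property of mappings into the sphere, establishes Theorem 1, and locates the faulty step in [9]. Section 5 derives Theorems 2 and 3 from two elementary lemmas.

## 3. Basic terminology and notation

### 3.1 Finite mappings and curves

A *curve* is a closed analytic set of pure dimension one. The following facts are standard; see [5], [7].

An irreducible curve remains connected when finitely many points are removed. Two distinct irreducible curves have only finitely many common points in any compact set.

A proper holomorphic mapping between bounded domains has finite fibers. Let $F$ be a proper holomorphic mapping with finite fibers between connected complex surfaces. Then $F$ is surjective, and the local degrees at the points of any fiber add up to the generic degree. Generic and local degrees multiply under composition, and $F$ is locally biholomorphic exactly where its local degree is one.

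The image of an irreducible curve under $F$ is an irreducible curve. The preimage of an irreducible curve $C$ is a curve, and each of its irreducible components is mapped onto $C$.

For an irreducible curve $A$ in the source there is an integer $e\geq1$, the *ramification index* of $F$ along $A$, with the following property. Near each point of $A$ outside a closed discrete subset, there are coordinates in source and target in which
$$F(z,w)=(z^e,w),\qquad A=\{z=0\},\qquad F(A)=\{z=0\}. \tag{3.1}$$
Hence, if $h$ vanishes to first order along $F(A)$, then $h\circ F$ vanishes to order $e$ along $A$. The number $k$ of the Introduction is the ramification index of $f$ along $V$.

### 3.2 Extension across the boundary

**Extension theorem** ([6], [2]). *A proper holomorphic mapping between bounded pseudoconvex domains in $\mathbb C^n$ with smooth real analytic boundaries extends holomorphically to a neighborhood of the closure of its source.*

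The function $|f|^2-1$ is subharmonic, negative on $D$, and zero on $\partial D$. By Hopf's lemma, $|f|$ increases strictly along the outward normal segments filling a thin closed collar $T$ outside $D$. Choose $r>1$ smaller than the minimum of $|f|$ on the outer boundary of $T$, and put
$$D'=D\cup\{x\in T:|f(x)|<r\},\qquad B'=rB^2 .$$
Then $f:D'\to B'$ is proper and $f^{-1}(B^2)=D$. The domain $D'$ deformation retracts onto $\overline D$, so it is simply connected.

From now on $Z_{df}$ and $V$ are curves in $D'$, and $W=f(V)$ is an irreducible curve in $B'$ that meets $B^2$.

### 3.3 Automorphisms of the ball

Each $\alpha\in\operatorname{Aut}B^2$ has the form $(\ell_1/\ell_0,\ell_2/\ell_0)$, with $\ell_0,\ell_1,\ell_2$ affine and $\ell_0\ne0$ on $\overline{B^2}$. It is thus a projective transformation, and it preserves the degree of algebraic curves. The group acts transitively on the complex lines meeting $B^2$; see [11, Chapter 2].

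**Poincaré–Alexander theorem** ([1]). *A germ of biholomorphism at a point of $\partial B^2$ that maps $\partial B^2$ into itself is the germ of an automorphism of $B^2$.*

### 3.4 Cyclic covers

The second Cousin problem is solvable on a ball [8, Chapter V]. So there is a holomorphic function $h$ on $B'$ that vanishes exactly on $W$, to first order. We use it to define $X=X_k(W)$. Two choices of $h$ differ by a function without zeros, which has a $k$-th root on $B'$. They therefore give isomorphic covers.

The set $X^*=X\cap\{t\ne0\}$ is a dense complex manifold in $X$, and $\pi:X^*\to B^2\setminus W$ is a $k$-sheeted covering. It is connected, since $B^2\setminus W$ is connected and a small loop around a smooth point of $W$ permutes the sheets cyclically.

## 4. Holomorphic mappings into the sphere

**4.1 Proposition.** *Let $M$ be a nonempty smooth real hypersurface in a domain $U\subset\mathbb C^2$. Let $F_1,F_2:U\to\mathbb C^2$ be holomorphic mappings that send $M$ into $\partial B^2$ and whose Jacobians do not vanish identically. Then there is $\alpha\in\operatorname{Aut}B^2$ such that $F_2=\alpha\circ F_1$ near $F_1^{-1}(\overline{B^2})$.*

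*In particular, any two proper holomorphic mappings from $D$ onto $B^2$ differ by an automorphism of $B^2$.*

*Proof.* A nonzero holomorphic function cannot vanish on all of $M$. Hence both Jacobians are nonzero at some $q\in M$. By the Poincaré–Alexander theorem, the germ of $F_2\circ F_1^{-1}$ at $F_1(q)$ is an automorphism $\alpha=(\ell_1/\ell_0,\ell_2/\ell_0)$. The identity
$$(\ell_0\circ F_1)\,F_2=(\ell_1\circ F_1,\ \ell_2\circ F_1)$$
holds near $q$, and therefore on $U$. Since $\ell_0\neq0$ on $\overline{B^2}$, the first assertion follows. For the second, extend both mappings by 3.2 and take $M=\partial D$. ∎

**4.2 Proof of Theorem 1.** We first check the hypotheses. The function
$$\rho(z,w)=|z^k+aw^n|^2+|w|^2-1$$
is a plurisubharmonic real polynomial, and $D=\{\rho<0\}$ is bounded. For $t\ge0$,
$$\rho(t^nz,t^kw)=t^{2kn}|z^k+aw^n|^2+t^{2k}|w|^2-1 .$$
If $\rho(z,w)=0$, the derivative of this expression at $t=1$ is at least $2k$. Thus $d\rho\ne0$ on $\{\rho=0\}$. The same formula shows that the dilations $(t^nz,t^kw)$, $0\le t\le1$, contract $D$ to the origin within itself. So $D$ is a contractible pseudoconvex domain with smooth real analytic boundary.

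The mapping $f$ is $\varphi_k$ followed by the automorphism $(x,y)\mapsto(x+ay^n,y)$ of $\mathbb C^2$, and $D=f^{-1}(B^2)$. Hence $f:D\to B^2$ is proper of degree $k$. Its Jacobian is $kz^{k-1}$, so $Z_{df}=V=\{z=0\}$ is nonsingular, and the local degree is $k$ at each point of $V$. The set
$$V\cap\partial D=\{(0,w):|a|^2|w|^{2n}+|w|^2=1\}$$
is a circle, which gives (2). The only preimage of $f(0,w)$ is $(0,w)$, which gives (1).

The set of critical values of $f|_D$ is $C\cap B^2$, where $C=\{x=ay^n\}$ is an irreducible algebraic curve of degree $n\ge2$. Suppose that $f=\alpha\circ\varphi_j\circ g$ with $j\ge2$ and $g$ proper. Since $g$ is onto, the chain rule shows that every point of $\alpha(\{z=0\}\cap B^2)$ is a critical value of $f$. This set is a disc in a complex line, whereas $C$ meets every line in a finite set. So there is no such factorization.

If $\psi:D\to\mathcal E_j$ were biholomorphic, 4.1 Proposition would give $f=\alpha\circ\varphi_j\circ\psi$. Comparing degrees gives $j=k\geq2$, which has just been excluded.

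Finally, let $\psi$ be a biholomorphism from $D$ onto another domain $\tilde D$ of the family, with data $\tilde f,\tilde k,\tilde n,\tilde C$. By 4.1 Proposition, $\tilde f\circ\psi=\alpha\circ f$. Hence $\tilde k=k$ and $\alpha(C\cap B^2)=\tilde C\cap B^2$. Since $\alpha$ is projective, $\tilde n=n$. ∎

**4.3 Remark.** The error in [9] occurs in the proof of its 4.1 Proposition. There the target hypersurface $N$ is written in coordinates in which the critical values form the curve $\{z=0\}$ and the defining function is
$$\rho_{N'}=\operatorname{Re}w-\sum_{i,j\ge1}b_{ij}(\operatorname{Im}w)\,z^i\bar z^j .$$
Normal form theory is then invoked to obtain $\rho_{N'}=\rho_N\circ\gamma$ for a local biholomorphism $\gamma=(\gamma_1,\gamma_2)$. That theory identifies only the zero sets, so it gives this equation only up to a nonvanishing factor.

The difference matters. For $\rho_N=\operatorname{Re}w-|z|^2$, the exact equation implies
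$$|\gamma_1(0,w)|^2=\operatorname{Re}\big(\gamma_2(0,w)-w\big).$$
The left side is then harmonic, so $\gamma_1(0,w)$ is constant. By the Poincaré–Alexander theorem, this says that the critical values lie on a line, which fails in Theorem 1.

In [9], this step leads to the 4.3 Theorem, and from there to condition (c) of our Theorem 2. In our examples (c) fails at every point of $V\cap\partial D$.

## 5. Factorization of proper maps through a cyclic cover

Put $\Gamma=V\cap\partial D$. The first lemma carries condition (1) from the boundary to the interior.

**5.1 Lemma.** *The set $\Gamma$ is infinite. If (1) holds, then $f^{-1}(W)=V$.*

*Proof.* Suppose that $\Gamma$ is finite. Then $V\setminus\Gamma$ is connected, meets $D$ and avoids $\partial D$, so it lies in $D$. Thus $V$ is a closed subset of $\overline D$. This is impossible, because $\mathbb C^2$ contains no compact curve.

Since $f$ has finite fibers, $f(\Gamma)$ is also infinite. Let $A$ be an irreducible component of $f^{-1}(W)$. As $f(A)=W$, the curve $A$ contains a preimage of every point of $f(\Gamma)$. By (1), these preimages belong to $\Gamma$. So $A$ and $V$ have infinitely many common points in the compact set $\partial D$, and $A=V$. ∎

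**5.2 Lemma.** *Let $u\not\equiv0$ be holomorphic on a simply connected domain $\Omega\subset\mathbb C^2$. Suppose that its order along each irreducible component of its zero set is divisible by $k$. Then $u=s^k$ for a holomorphic function $s$ on $\Omega$.*

*Proof.* Factor the germ of $u$ at a point as a unit times a product of powers of distinct primes. The exponents are orders of $u$ along components of its zero set, so they are divisible by $k$. A unit has a local $k$-th root. Hence $u$ has a holomorphic $k$-th root near every point, and on a small ball any two roots differ by a constant $k$-th root of unity.

The germs of these roots therefore form an unbranched $k$-sheeted covering of all of $\Omega$. As $\Omega$ is simply connected, the covering has a section. ∎

**5.3 Proof of Theorem 2.**

*Step 1. Factorization through $X$.* By 5.1 Lemma and (3.1), the function $h\circ f$ on $D'$ vanishes exactly on $V$, to order $k$. By 5.2 Lemma, $h\circ f=s^k$ with $s$ holomorphic on $D'$. Set
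$$G=(f,s).$$
This mapping is holomorphic on $D'$, sends $D$ into $X$, and satisfies $\pi\circ G=f$. The mapping $G:D\to X$ is proper and has finite fibers, because $f$ has these properties.

Its restriction $D\setminus V=G^{-1}(X^*)\to X^*$ is a proper mapping between connected surfaces. It is therefore onto and has a generic degree $d$, and $m=kd$. Finally, $G(D)$ is closed in $X$ and contains $X^*$, so it equals $X$.

*Step 2. (b) implies (a).* Let $W$ lie in the line $L$. Then $W=L\cap B'$, since $W$ is a curve in this disc. Choose $\alpha\in\operatorname{Aut}B^2$ taking the line $\{z=0\}$ to $L$, and write $\alpha^{-1}\circ f=(u,v)$ on $D$.

By 5.1 Lemma and (3.1), $u$ vanishes exactly on $V\cap D$, to order $k$. By 5.2 Lemma, $u=g_1^k$ with $g_1$ holomorphic on $D$. Then $g=(g_1,v)$ satisfies
$$\varphi_k\circ g=\alpha^{-1}\circ f .$$
Consequently $g$ maps $D$ properly onto $\mathcal E_k$, has degree $m/k$, and sends $V\cap D$ into $\{z=0\}$. It extends across $\partial D$ by 3.2.

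*Step 3. (a) implies (c).* By (a), the first component of $\alpha^{-1}\circ f$ vanishes on $V\cap D$. So $f(V\cap D)$ lies in the line $L=\alpha(\{z=0\})$, and $f(V)\subset L$ because $V$ is irreducible.

Since $\Gamma$ is compact and infinite, it contains a point $p$ at which (3.1) holds for $f$. From $f(p)\in L\cap\partial B^2$ we get $g(p)=(0,e^{i\theta})$. The local degrees of $f$ at $p$ and of $\varphi_k$ at $g(p)$ both equal $k$. By $(*)$, the local degree of $g$ at $p$ is one.

Thus $g$ is biholomorphic near $p$ and carries $\partial D$ to $\partial\mathcal E_k$. A rotation in $w$ moves $g(p)$ to $(0,1)$.

*Step 4. (c) implies (b).* Let $\psi$ be the local equivalence at $p$. Applying 4.1 Proposition to $\varphi_k\circ\psi$ and $f$, we obtain $f=\alpha\circ\varphi_k\circ\psi$ near $p$. There $Z_{df}$ coincides with $\psi^{-1}(\{z=0\})$, which $f$ maps into the line $\alpha(\{z=0\})$. So a nonempty open subset of $V$ is mapped into a line. By irreducibility, all of $V$ is mapped into that line. ∎

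**5.4 Remark.** The requirement $g(V\cap D)\subset\{z=0\}$ in (a) says that the factor $\varphi_k$ accounts for the branching along $V$, and not along some other component of $Z_{df}$. This is the kind of factorization sought in Section 5 of [9]. The requirement is automatic when $m=k$, since $g$ is then biholomorphic.

There is also an exact criterion without this requirement, and it does not need (1) or (2). The factorization $(*)$ exists if and only if there is a line $L$ meeting $B^2$ such that $k$ divides the ramification index of $f$ along every component of $f^{-1}(L)\cap D$. Sufficiency follows from 5.2 Lemma as in Step 2. Necessity holds because, under $(*)$, the first component of $\alpha^{-1}\circ f$ is a $k$-th power.

**5.5 Proof of Theorem 3.** The local degrees on a fiber add up to $m$. Hence each $p\in\Gamma$ is the only preimage of $f(p)$, and (1) holds. The infinite compact set $\Gamma$ contains a point where (3.1) is valid, so $k=m$. By Step 1, the mapping $G:D\setminus V\to X^*$ has degree one and is therefore biholomorphic.

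The hypersurface $X=\{t^k=h\}$ is singular exactly at the points $(x,0)$ for which $x$ is a singular point of $W$. These points are isolated. By Oka's criterion, a hypersurface whose singular set has codimension at least two in it is normal [7]. So $X$ is normal, and Riemann's extension theorem for normal spaces extends the bounded mapping $G^{-1}:X^*\to\mathbb C^2$ to a holomorphic mapping $H$ on $X$.

By continuity, $H\circ G$ is the identity of $D$. As $G$ is onto, $H$ is its inverse. Thus $D$ is biholomorphic to $X$. In particular $X$ is nonsingular, and so is $W\cap B^2$.

If $W$ lies in a line, Step 2 gives a proper mapping $g:D\to\mathcal E_k$ of degree one, which is a biholomorphism. Conversely, let $\psi:D\to\mathcal E_k$ be biholomorphic. Then $f=\alpha\circ\varphi_k\circ\psi$ by 4.1 Proposition, so all critical values of $f|_D$ lie in a line. Hence $f(V\cap D)$ lies in that line, and by irreducibility so does $W$. ∎

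## References

[1] H. Alexander, *Holomorphic mappings from the ball and polydisc*, Math. Ann. 209 (1974), 249–256.

[2] M. S. Baouendi and L. P. Rothschild, *Germs of CR maps between real analytic hypersurfaces*, Invent. Math. 93 (1988), 481–500.

[3] E. Barletta and E. Bedford, *Existence of proper mappings from domains in $\mathbb C^2$*, Indiana Univ. Math. J. 39 (1990), 315–338.

[4] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[5] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[6] K. Diederich and J. E. Fornæss, *Proper holomorphic mappings between real-analytic pseudoconvex domains in $\mathbb C^n$*, Math. Ann. 282 (1988), 681–700.

[7] H. Grauert and R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[8] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[9] K.-T. Kim, M. Landucci and A. F. Spiro, *Factorization of proper holomorphic mappings through Thullen domains*, arXiv:math/9704201; Pacific J. Math. 189 (1999), 293–310.

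[10] M. Landucci, *On the proper holomorphic equivalence for a class of pseudoconvex domains*, Trans. Amer. Math. Soc. 282 (1984), 807–811.

[11] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
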